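\documentclass[10pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cN}{\mathcal N}
\newcommand{\cU}{\mathcal U}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\wall}{\blacksquare}
\DeclareMathOperator{\code}{code}
\DeclareMathOperator{\dist}{dist}

\title{Smooth stationary states for higher spin vertex models with positive weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a stochastic higher spin vertex model for which the current is not a function of the density, although its weights are homogeneous and are strictly positive whenever arrows are conserved. Its ergodic stationary states realize an arbitrarily large two-dimensional grid of slopes, and their height functions have bounded fluctuations. On a strip with positive boundary weights, each of these states survives for a time that is superpolynomial in the width. Thus one conservation law and positive local noise imply neither uniqueness of the stationary state at a given density nor roughness of the interface. The proof includes a short self-contained construction of a self-correcting automaton in the style of G\'acs.
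\end{abstract}
\maketitle

\section{Introduction and main results}

\subsection{Preface}
A one-dimensional particle system with one conserved quantity is expected to have one ergodic stationary state at each density, with a rough height function. The current is then a function of the density. This function determines the hydrodynamic equation and, through the extremal current principle \cite{Krug,PS}, the phase diagram with open boundaries. The stationary states have been classified for the exclusion process \cite{Lig} and for the integrable stochastic vertex models \cite{Agg,Lin}, and the extremal current principle is a theorem for a class of attractive systems \cite{Bah}.

Yang \cite{Y} defined a spin-$\frac I2$ vertex model on a strip whose stochastic weights need only be positive and conserve arrows. For the fused weights, the mean density computed there exhibits the phase diagram of open ASEP, and this is offered as evidence of universality. It is natural to ask how much of the picture above follows from positivity and conservation alone.

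The known one-dimensional exceptions lie outside this class. They use several conserved species \cite{EFGM,EKKM}, unbounded occupation numbers, or forbidden moves; see the review \cite{Ev}. In particular, the smooth interfaces of \cite{KW,AEHM} depend on some local moves having probability zero. G\'acs \cite{G86,G01} disproved the positive rates conjecture, but his automaton has internal states and no conservation law. In a vertex model an edge carries only a number of arrows. An empty region stores no information, and arrows displaced by noise stay displaced unless the dynamics brings them back.

We show that the picture fails within the class of \cite{Y}. To our knowledge, these are the first one-dimensional examples with a single species, bounded occupation numbers and no forbidden moves that have two different currents at the same density, or a smooth height function at a nontrivial density.

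\subsection*{Outline of the introduction}
Section \ref{ss:model} recalls the model. Sections \ref{ss:plane} and \ref{ss:strip} state the results in the plane and on a strip. Section \ref{ss:method} describes the method and its sources.

\subsection{Higher spin vertex model and its height function}\label{ss:model}
Each edge of $\Z^2$ carries between $0$ and $I$ arrows. A vertex that receives $a$ arrows from below and $b$ from the left sends $c$ upwards and $d$ to the right with probability $\mathrm R_{a,b}^{c,d}$. We use the coordinates $u=x-y$ (space) and $s=x+y$ (time), and call the vertices with a given $s$ a \emph{row}. The strip of width $N$ is $\{0\le u\le N\}$. On its left boundary a vertex receives $a$ and sends $d$ with probability ${}_\ell\mathrm K_a^d$. On its right boundary a vertex receives $b$ and sends $c$ with probability ${}_r\mathrm K_b^c$. All three matrices are stochastic, and we require
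\begin{equation}\label{eq:pos}
\mathrm R_{a,b}^{c,d}>0\iff a+b=c+d,\qquad {}_\ell\mathrm K_a^d>0,\qquad {}_r\mathrm K_b^c>0 .
\end{equation}
The arrows leaving the even rows of the strip form an irreducible Markov chain. It is the chain attached in \cite{Y} to a zig-zag path.

We take $I=2S$ even. If the vertex $(x,y)$ sends $c$ upwards and $d$ to the right, put
\begin{equation}\label{eq:height}
h(x,y)-h(x-1,y)=c-S,\qquad h(x,y-1)-h(x,y)=d-S .
\end{equation}
By conservation of arrows, this defines a \emph{height function} up to a constant. A \emph{plane of slope} $(\alpha,\beta)$ is a function $\alpha x-\beta y+\mathrm{const}$, and we write $\ell_{\alpha,\beta}(x,y)=\alpha x-\beta y$.

\begin{definition}
A \emph{stationary state} is a translation invariant law on arrow configurations of $\Z^2$ such that, given all arrows entering a row and all earlier arrows, the vertices of that row choose their outputs independently according to $\mathrm R$. If $\rho_\uparrow$ and $\rho_\to$ are the mean occupations of vertical and horizontal edges, its \emph{density} is $(\rho_\uparrow+\rho_\to)/2$ and its \emph{current} is $\rho_\to-\rho_\uparrow$.
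\end{definition}

\subsection{Smooth stationary states}\label{ss:plane}
For the integrable weights, the pairs $(\rho_\uparrow,\rho_\to)$ of ergodic stationary states lie on a curve. Our first result shows that they can contain a grid.

\begin{theorem}\label{thm:plane}
For every integer $M\ge1$ there are an even $I=2S$ and weights $\mathrm R$ satisfying \eqref{eq:pos} with the following property. For all integers $\alpha,\beta\in[-M,M]$ there is an ergodic stationary state with $(\rho_\uparrow,\rho_\to)=(S+\alpha,S+\beta)$ in which
\[
\sup_{z,z'\in\Z^2}\mathbb E\,\bigl|h(z)-h(z')-\ell_{\alpha,\beta}(z-z')\bigr|^p<\infty\qquad\text{for every }p\geq1 .
\]
\end{theorem}

We prove this in Section \ref{ss:proofplane}. Taking $\alpha=-\beta$ gives $2M+1$ ergodic states of density $S$, with currents $-2M,\dots,-2,0,2,\dots,2M$. Hence no equation $\partial_t\rho+\partial_uJ(\rho)=0$ describes the model. In each of these states, both the number of arrows in an interval and the integrated current through a point have bounded variance.

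\subsection{Mean arrow density on a strip}\label{ss:strip}
Let $\Psi(r)=\exp\exp\bigl((\log r)^{1/3}\bigr)$, which grows faster than every power of $r$.

\begin{theorem}\label{thm:strip}
The weights in Theorem \ref{thm:plane} can be completed by boundary weights satisfying \eqref{eq:pos} so that the following holds for a constant $C_0$ and a sequence of widths $N\to\infty$. For all integers $\alpha,\beta\in[-M,M]$ there are an initial configuration on the edges leaving row $0$ and a normalization of $h$ such that
\[
\PP\bigl(|h(z)-\ell_{\alpha,\beta}(z)|>r\bigr)\le C_0/\Psi(r)
\]
for all $1\le r\le N$ and all vertices $z$ of the strip with $0\le s\le\Psi(N)$.
\end{theorem}

The proof is in Section \ref{ss:proofstrip}.

\begin{corollary}\label{cor}
Consider down-right paths that cross the strip within $0\le s\le \Psi(N)$ and have $(\lambda+o(1))N$ horizontal steps. For the initial configurations above, the mean number of arrows on their $N$ outgoing edges converges in probability to $S+\lambda\alpha+(1-\lambda)\beta$. The mixing time of the chain exceeds $\Psi(N)/3$ for large $N$ in the sequence.
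\end{corollary}

\begin{proof}
By \eqref{eq:height}, the outgoing edges carry $NS+h(\text{end})-h(\text{start})$ arrows in total. This gives the limit. For the slopes $(0,0)$ and $(1,1)$ the limits differ, so after $\lceil\Psi(N)/3\rceil$ steps the two laws are at total variation distance $1-o(1)$. One of them is therefore at distance more than $1/4$ from the stationary measure.
\end{proof}

\begin{remark}
So on every polynomial time scale the weights, including those at the boundary, determine neither the density nor the current. We do not identify the unique stationary measure of a finite strip, which may be dominated by yet another phase. Our weights are specially designed and $I$ is enormous. The results do not bear on the fused weights or on attractive models.
\end{remark}

\subsection{Solid and fluid vertices}\label{ss:method}
A \emph{solid} vertex keeps its height within a bounded distance of a plane, and uses the small deviation to encode the state of a cellular automaton. Any other vertex is \emph{fluid}: it takes the larger of the two preceding heights and lowers it by a constant, as in polynuclear growth. The automaton destroys solid islands that are out of register with their surroundings, in position, time, height or slope. The surrounding solid then regrows, and restores the height as it does so.

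The architecture of the automaton is due to G\'acs \cite{G86,G01}; see also Gray's account \cite{Gray}. This includes colonies that simulate larger cells, a hard-wired program, repeated computation, removal and regrowth of damaged parts, and the hierarchical classification of faults. The use of growing block sizes follows \cite{DRS}, and a simulator in which errors simply erase structure appears in \cite{Tor}. We cannot quote these results, because the conservation law lets a fault block regrowth far away from it. Two points let us give a short direct proof instead. First, every conflict only erases cells, so islands can be confined without knowing that the surrounding solid survives. Second, the fluid rule then confines the obstructions to regrowth to a sparse set that depends only on the faults.

\subsection*{Outline of the paper}
Section \ref{sec:2} constructs the automaton and proves two deterministic propositions about it. Section \ref{sec:3} defines the vertex weights and proves the theorems.

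\section{A self-correcting automaton}\label{sec:2}
We define the rule in Section \ref{ss:rule} and state the two propositions in Section \ref{ss:frames}. They are proved in Sections \ref{ss:confine} and \ref{ss:survive}.

Throughout, $\kappa=1000$, $m=50\kappa$, and $j_0$ is a sufficiently large absolute constant. For $j\ge0$ set
\begin{gather*}
\tau_j=2^{j+j_0},\qquad Q_j=2^{(j+j_0)^2},\qquad U_j=60\tau_jQ_j,\qquad e_j=\lceil Q_j^{2/3}\rceil,\\
B_0=T_0=2,\qquad B_{j+1}=Q_jB_j,\qquad T_{j+1}=U_jT_j,\qquad D_j=5\tau_jT_j,\qquad E_j=10^4\,2^{j+4}D_j .
\end{gather*}
Since $T_j/B_j\le 60^jQ_j^{1/2}$, we have
\begin{equation}\label{eq:scales}
E_j\le Q_j^{0.6}B_j,\qquad \log_2T_j=j^3/3+O(j^2).
\end{equation}
We drop the index from $\tau,Q,U,e$ when the level $j$ is fixed.

\subsection{The local rule}\label{ss:rule}
A \emph{live} state of level $j$ consists of
\begin{itemize}
\item an address in $\Z/Q\Z$ and an age in $\Z/U\Z$;
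\item a left and a right counter in $\{0,\dots,m\}$;
\item five old bits, five new bits, and two mail registers of five bits each;
\item a work symbol from a fixed finite alphabet.
\end{itemize}
Each bit, and the work symbol, may also be \emph{blank}. Let $\Sigma_j$ be the set of live states. There are also a \emph{dead} state $\bot$ and a \emph{wall} symbol $\wall$.

A state $v\in\Sigma_{j+1}$ is a binary word of length $O((j+j_0)^2)$. Let $\code(v)\in\{0,1\}^Q$ be its periodic repetition. Distinct codewords differ in more than $5e$ places. Five words of length $Q$ \emph{decode to $v$ with tolerance} $e'\le2e$ if at least three of them differ from $\code(v)$ in at most $e'$ places, where a blank counts as a difference. There is at most one such $v$. If there is none, they decode to $\bot$.

A \emph{colony} is a block of sites with addresses $0,\dots,Q-1$. A \emph{period} consists of the $U$ steps from age $0$ to age $0$. It is divided into \emph{stages} $0,\dots,5$. Each stage has $10Q$ \emph{beats}, and each beat has $\tau$ steps.

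The rule $F_j(y_-,y_0,y_+)$ is defined for $y_0\in\Sigma_j\cup\{\bot\}$ and $y_\pm\in\Sigma_j\cup\{\bot,\wall\}$ as follows. Fields are kept unless stated otherwise.
\begin{enumerate}
\item[(R1)] $F_j(\wall,y_0,\wall)=y_0$. In all other cases the output is $\bot$, unless some entry is live and the live entries have equal ages and addresses that match their relative positions. In that case (R2)--(R6) apply, and a live output has the address of the middle position and the age advanced by one.
\item[(R2)] \emph{Counting.} If $y_-$ is live with left counter $n$, the left counter becomes $\min(m,n+1)$. Otherwise it becomes $0$. The right counter is treated symmetrically.
\item[(R3)] \emph{Purge.} In the second to last step of each beat, a live site dies if its counters sum to less than $m-1$.
\item[(R4)] \emph{Birth.} A dead site stays dead, except in the last step of a beat that does not end the period. In such a step it is born, with zero counters and with all bits and the work symbol blank.
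\item[(R5)] \emph{Rounds.} Round $q\in\{1,\dots,5\}$ starts at the beginning of stage $q$.
\begin{enumerate}
\item Each site copies its old bits into both registers. For $Q$ steps one register is shifted left and the other right. A register received from a site that is not live is blank.
\item Each site forms a work symbol. It records the old bits, the registers, whether the address is $0$ or $Q-1$, whether $y_\pm=\wall$, and the symbol at this address of a hard-wired string.
\item For $\tau Q$ steps the work symbols of a colony evolve as the tape of a Turing machine $\mathcal M$. A symbol becomes blank if it was blank, or if a neighbour in the colony is not live or has a blank symbol.
\item Each site overwrites its $q$-th new bit with the output bit in its work symbol. It writes a blank if there is none.
\end{enumerate}
\item[(R6)] \emph{Renewal.} In the last step of the period, a site with fewer than three non-blank new bits dies. Otherwise its new bits replace its old bits, its counters become $0$, and the other bits and the work symbol become blank.
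\end{enumerate}

The tape holds three groups of five words, read from the colony and its two neighbours. The machine $\mathcal M$ decodes them with tolerance $e$ to a triple $y$. It replaces $y_-$ by $\wall$ if the site with address $0$ saw a wall on its left, and treats $y_+$ symmetrically. It then outputs $\code(F_{j+1}(y))$, or nothing if $F_{j+1}(y)=\bot$.

This definition is not circular. First fix $\mathcal M$ as a machine that reads a program $\pi$ and an integer $\nu$ from the hard-wired string, decodes, runs $\pi$ on $(\pi,\nu+1,y)$, and encodes the answer. This fixes the work alphabet. Next let $\pi$ be a program that, on input $(\pi',\nu,y)$, evaluates (R1)--(R6) at $y$ with $j+j_0=\nu$ and hard-wired string $(\pi',\nu)$. Finally let $F_j$ use the string $(\pi,j+j_0)$. The program runs in time polynomial in $\nu$. Decoding by bitwise majority, checking the result and encoding take $Q\cdot\mathrm{poly}(\nu)$ steps. Since $\tau=2^\nu$ and $j_0$ is large, $\mathcal M$ halts within $\tau Q$ steps and within the colony.

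\subsection{Frames and faults}\label{ss:frames}
Fix $k\ge1$ and $N=B_k$. A \emph{frame} of level $j$ comes with a tiling of the $(u,s)$-plane by $B_j\times T_j$ rectangles, called \emph{cells} and indexed by a site $i$ and a time $t$. A cell whose interior misses $[0,N]\times\mathbb R$ is a wall and has value $\wall$. Every other cell has a value in $\Sigma_j\cup\{\bot\}$. The frames of level $0$ and their values will come from the vertex model. One of them, the \emph{home frame}, has $[0,2]^2$ as its cell $(0,0)$.

Higher levels are defined inductively. A live cell $(i,t)$ of level $j$ has \emph{phase} $(i-\text{address},\,t-\text{age})\in\Z/Q\Z\times\Z/U\Z$. A frame of level $j+1$ is a pair $(\mathfrak f,\varphi)$ of a frame of level $j$ and a phase. Its cell $(X,P)$ is the block of cells of $\mathfrak f$ formed by colony $X$ during period $P$, in the alignment given by $\varphi$. Unless it is a wall, its value is obtained by decoding, with tolerance $2e$, the old bits of the colony at the start of the period. Here sites that are not live with phase $\varphi$ contribute blanks. The home frame of level $j+1$ is the home frame of level $j$ with phase $(0,0)$.

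A \emph{home cell} is a cell of a home frame. A live cell is \emph{foreign} if it is not a home cell, or if its level is below $k$ and its phase is not $(0,0)$.

\begin{definition}
The \emph{view} of the cell $(i,t+1)$ is the triple of values of the cells $(i-1,t),(i,t),(i+1,t)$ of its frame. A \emph{weakening} of a triple replaces some entries, possibly none, by $\bot$. A cell of level $j$ is \emph{exact} if its value is $F_j$ of its view. It is \emph{lossy} if its value is $F_j$ of a weakening of its view. Walls count as exact and lossy.
\end{definition}

The \emph{ideal trajectory} is an exact history of the home frames in which all cells inside the strip are live. At level $k$ there is one site between two walls, and we give it a constant live value, as (R1) allows. Suppose level $j+1$ is given. Start each period of level $j$ with phase $(0,0)$, five copies of the appropriate codeword as old bits, zero counters, and all else blank. One period of $F_j$ turns this configuration into the one prescribed for the next period, which defines level $j$.

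Let $\cN_0$ be a finite set of points, called \emph{faults}. Put $\|(u,s)\|_j=\max(|u|/B_j,|s|/T_j)$ and
\[
\cN_{j+1}=\bigl\{z\in\cN_j:\ \text{some }z'\in\cN_j\text{ has }\|z-z'\|_j>10\kappa\text{ and }\|z-z'\|_{j+1}\le3\kappa\bigr\}.
\]
For a cell $C$ of level $j$, let $\cU(C)$ be the set of points within $\|\cdot\|_j$-distance $\kappa$ of $C$. For $C$ of level $j+1$, the definition gives
\begin{equation}\label{eq:burst}
\cU(C)\cap\cN_{j+1}=\emptyset\quad\Longrightarrow\quad\cU(C)\cap\cN_j\text{ has }\|\cdot\|_j\text{-diameter at most }10\kappa .
\end{equation}
We write $\dist$ for the sup-norm distance in the coordinates $(u,s)$, and put
\[
\cE_j=\{z:\ \dist(z,\cN_l)\le E_l\text{ for some }j\le l<k\}.
\]
We use four hypotheses.
\begin{enumerate}
\item[(H1)] $\cN_k=\emptyset$.
\item[(H2)] In $\{s\le0\}$ the home frame of level $0$ follows the ideal trajectory, and the other frames of level $0$ have no live cells.
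\item[(H3)] Every cell $C$ of level $0$ with $\cU(C)\cap\cN_0=\emptyset$ is lossy.
\item[(H4)] Every home cell $C$ of level $0$ with $\cU(C)\cap\cE_0=\emptyset$ is exact.
\end{enumerate}

\begin{proposition}\label{prop:confine}
Assume (H1)--(H3). Every foreign cell of level $j$ lies within distance $D_l-1$ of $\cN_l$ for some $j\le l<k$.
\end{proposition}

\begin{proposition}\label{prop:survive}
Assume (H1)--(H4). Let $z$ be a point of the strip, let $j\le k$, and suppose that $\dist(z,\cN_l)>3\kappa T_{l+1}$ for all $j\le l<k$. Then $z$ lies in a live home cell of level $j$.
\end{proposition}

\subsection{Confinement of foreign cells: Proof of Proposition \ref{prop:confine}}\label{ss:confine}
We first show that lossiness passes to all levels. Below, a step is said to lie in a set of cells if the cell it produces does.

\begin{lemma}\label{lem:lossy}
Every cell $C$ of level $j\le k$ with $\cU(C)\cap\cN_j=\emptyset$ is lossy.
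\end{lemma}

\begin{proof}
Level $0$ is (H3). Assume the lemma at level $j<k$, and let $C$ be a cell of $(\mathfrak f,\varphi)$ with $\cU(C)\cap\cN_{j+1}=\emptyset$. By \eqref{eq:burst}, the cells of $\mathfrak f$ within $\|\cdot\|_{j+1}$-distance $300$ of $C$ are lossy outside a set $Z$. This set is either empty or a square of side $25\kappa$ cells around a point of $\cN_j$. Regard all cells of phase other than $\varphi$ as dead. By (R1) this preserves lossiness; the first case of (R1) does not arise because $B_j<N$.

\begin{claim}\label{claim:round}
Let $(X,P+1)$ be a cell of $(\mathfrak f,\varphi)$ within $\|\cdot\|_{j+1}$-distance $250$ of $C$. Suppose stage $q$ of period $P$ has no step in $Z$. Then there is a weakening $y$ of the view of $(X,P+1)$ such that every non-blank bit written by colony $X$ in round $q$ is the corresponding bit of $\code(F_{j+1}(y))$. If $F_{j+1}(y)=\bot$, no such bit is written.
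\end{claim}

To prove the claim, suppose some site writes a non-blank bit. Then all work symbols in its backward light cone inside the colony were non-blank. Since $\tau Q\ge Q$, the whole colony formed a tape in (R5b). Every non-blank bit written in this round is therefore part of the output of $\mathcal M$ on that one tape.

Each non-blank entry of the fifteen words on the tape was an old bit of the corresponding site. Outside the columns of $Z$, such a bit has not changed since the start of the period. So if $\mathcal M$ decodes a live value with tolerance $e$, the corresponding cell has this value, because $e+25\kappa\le 2e$. If $\mathcal M$ reads $\wall$, then a live end site of the colony is next to a wall, so the adjacent colony lies outside the strip. Thus $\mathcal M$ applies $F_{j+1}$ to a weakening of the view, which proves the claim.

Now write $C=(X,P+1)$. If $C$ is dead or a wall, it is lossy. Suppose it has a live value $v$. Three of its five words are within distance $2e$ of $\code(v)$. Since $Z$ meets at most two stages, one of these words comes from a round to which the claim applies. Outside the columns of $Z$, the non-blank bits of this word were written in that round. Hence $\code(v)$ and $\code(F_{j+1}(y))$ differ in at most $2e+25\kappa$ places, and $v=F_{j+1}(y)$.
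\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:confine}]
By (H1) and the lemma, all cells of level $k$ are lossy. So each live one has a live predecessor in its own frame. By (H2), only home frames have live cells in the distant past. Hence there is no foreign cell of level $k$.

Let $C'$ be a foreign cell of level $j<k$, with frame $\mathfrak f$ and phase $\varphi$. Let $C=(X,P)$ be the cell of $(\mathfrak f,\varphi)$ containing it. We show that one of the following holds:
\begin{enumerate}
\item[(i)] $\cU(C)$ meets $\cN_{j+1}$;
\item[(ii)] $(\mathfrak f,\varphi)$ has a live cell $(X',P')$ with $|X'-X|\le200$ and $P-3\le P'\le P-1$;
\item[(iii)] $C'$ lies within distance $3\tau_jT_j$ of $\cN_j$.
\end{enumerate}
Suppose (i) and (ii) fail. Take $Z$ as in the proof of Lemma \ref{lem:lossy}, and again keep only the phase $\varphi$. One of the periods $P-3,P-2,P-1$ has no step in $Z$. By Claim \ref{claim:round}, the colonies within $199$ of $X$ write only blanks in that period. By (R6), they are entirely dead when it ends.

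Each live cell outside $Z$ has a live predecessor, which is at the same site unless the step is a birth. Following predecessors gives a \emph{lineage}, which moves at most $60$ colonies per period. So the lineage of $C'$ must reach $Z$ before it reaches the dead row just found. The same is true for any live cell within $m$ sites of this lineage and later than that row.

Consider the first beat whose steps all come after $Z$. Suppose the lineage of $C'$ survives the purge of this beat. A counter equal to $n$ shows that the $n$ sites on that side were live at some time in the last $n$ steps. So $m$ consecutive sites are live at some time in this beat. Their lineages reach $Z$ after at most two births, so these sites lie in $25\kappa+4<m$ columns. This is a contradiction. Hence $C'$ is at most $2\tau$ steps later than $Z$ and at most four sites from its columns, which gives (iii).

In case (ii) we have found a foreign cell of level $j+1$ within distance $202T_{j+1}$ of $C'$, and we repeat the argument for it. This stops below level $k$, in case (i) or (iii), near some $\cN_l$ with $j\le l<k$. Since $T_j$ grows at least geometrically, the distances add up to at most $4\tau_lT_l\le D_l-1$.
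\end{proof}

\subsection{Survival of the home frame: Proof of Proposition \ref{prop:survive}}\label{ss:survive}
The main point is that a colony tolerates one damaged square, whatever its earlier history.

\begin{lemma}\label{lem:exact}
Let $C$ be a home cell of level $j+1\le k$. Suppose that the home cells of level $j$ within $\|\cdot\|_{j+1}$-distance $100$ of $C$ are exact and have no foreign cell in their view, except for those in a square $Z$ of side at most $e/2$ cells. Then $C$ is exact. If $Z$ is empty and $C$ is live, then all home cells of level $j$ in $C$ are live.
\end{lemma}

\begin{proof}
Regard foreign cells as dead. Cells outside $Z$ remain exact, so outside $Z$ a site dies only in a purge or a renewal. By (R2)--(R4), an interval of at least $m$ sites that is live at the start of a beat survives its purge, provided no step of these sites in this beat lies in $Z$. If the beat avoids $Z$ altogether and does not end the period, the interval also grows by one site on each side, unless it meets a wall.

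For a colony $X$, let $Y$ be the set of sites of $X$ and its two neighbours that are not walls.

\emph{Step 1: a period that avoids $Z$.} Call a colony \emph{perfect} at the start of a period if it is entirely dead, or entirely live with five copies of one codeword as old bits. We claim that $X$ is perfect after a period with no step in $Z$.

At the first purge the counters equal the true run lengths, capped at $m$. So after it, every live site lies in a live interval of length $m$, and no site dies before the renewal. From then on the old bits in $Y$ do not change, if dead sites are read as blanks. If no site of $Y$ survives the first purge, all rounds in $X$ write blanks, and $X$ ends dead. Otherwise a live interval covers $Y$ by the end of stage $0$. The five rounds then read the same data and write the same word, so $X$ ends perfect.

\emph{Step 2: an arbitrary period.} Remove the columns of $Z$ from a colony. Its \emph{core} is the union of the remaining intervals of length at least $m$. The core misses at most $e/2+2m\le e$ sites. Once it is entirely live, it stays live until the renewal.

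At the start of a period, call the colony \emph{regular with value $v\in\Sigma_{j+1}$} if its core is live and three of its five words of old bits agree with $\code(v)$ on the core. Call it \emph{regular with value $\bot$} if its core is dead. Walls are regular with value $\wall$. Perfect colonies are regular, and the value of a regular colony is the value of the corresponding cell of level $j+1$.

Suppose that $X$ is not a wall, and that $X$ and its neighbours are regular with values $y$. We claim that $X$ is regular with value $F_{j+1}(y)$ at the start of the next period.

If no entry of $y$ is live, then $F_{j+1}(y)=\bot$, and the old bits on the three cores are blank throughout the period. The three or more rounds that avoid $Z$ write blanks. So the core of $X$ is dead after the renewal.

Otherwise one of the three cores is live. Stage $0$ contains $3Q$ consecutive beats that avoid $Z$, and after them all of $Y$ is live. From then on the three cores stay live. The other sites of $Y$ are also live, except possibly between the first step of $Z$ and $3e$ beats after its last step, by which time they have regrown from the cores. This time interval meets at most two stages. So at least three rounds run exactly on a fully live $Y$. They read the initial old bits on the cores, hence decode $y$. They write $\code(F_{j+1}(y))$, or blanks if $F_{j+1}(y)=\bot$. The core of $X$ keeps these bits until the renewal, and (R6) gives the claim.

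\emph{Step 3: conclusion.} Write $C=(X,P+1)$. One of the periods $P-3,P-2,P-1$ avoids $Z$. By Step 1, the colonies within $10$ of $X$ are perfect or walls when it ends. Applying Step 2 at most three times shows that $C$ is exact. If $Z$ is empty, then $X$ is perfect at the start of period $P+1$. If $C$ is also live, the whole colony is live, and it stays live until the renewal.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:survive}]
We show by induction on $j\le k$ that every home cell $C$ of level $j$ with $\cU(C)\cap\cE_j=\emptyset$ is exact. Level $0$ is (H4).

Let $C$ have level $j+1$ and $\cU(C)\cap\cE_{j+1}=\emptyset$. Then \eqref{eq:burst} applies. Consider a home cell $C'$ of level $j$ within $\|\cdot\|_{j+1}$-distance $100$ of $C$. If $\cU(C')$ misses $\cE_j$, then $C'$ is exact by induction. It also has no foreign cell in its view, because foreign cells of level $j$ lie in $\cE_j$ by Proposition \ref{prop:confine}. If $\cU(C')$ meets $\cE_j$, it comes within distance $E_j$ of $\cN_j\cap\cU(C)$. By \eqref{eq:scales} and \eqref{eq:burst}, all such cells $C'$ fit in a square of side $e_j/2$ cells. Lemma \ref{lem:exact} completes the induction.

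Since $\cE_k=\emptyset$, the single home site of level $k$ is always exact. By (H2) and (R1), it is always live. Now let $j\le l<k$, and suppose $z$ lies in a live home cell $C$ of level $l+1$. By the assumption on $z$, the set $\cU(C)$ misses $\cE_l$. So Lemma \ref{lem:exact} applies with $Z$ empty, and $z$ lies in a live home cell of level $l$. Descending from $k$ to $j$ finishes the proof.
\end{proof}

\section{Vertex weights and stationary states}\label{sec:3}
Section \ref{ss:weights} defines the weights and checks (H2) and (H3). Section \ref{ss:regrow} derives (H4) from Proposition \ref{prop:confine}. The theorems follow in Sections \ref{ss:proofstrip} and \ref{ss:proofplane}.

\subsection{Definition of the weights}\label{ss:weights}
The \emph{parents} of $z=(u,s)$ are $z_L=(u-1,s-1)$ and $z_R=(u+1,s-1)$. A boundary vertex has only one. By \eqref{eq:height}, the arrows entering $z$ give the heights of its parents relative to $h(u,s-2)$. Choosing the outgoing arrows means choosing $h(z)$ within $S$ of the height of each parent. The upward edge leaving $z$ records the \emph{increment} $h(z)-h(z_L)$, and the rightward edge records the increment $h(z)-h(z_R)$.

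A \emph{symbol} $\sigma$ consists of an integer slope in $[-M,M]^2$, a clock in $\Z/50\Z$, and a content. If the clock is odd, the content is a state in $\Sigma_0$. If it is even, the content is a pair in $(\Sigma_0\cup\{\bot,\wall\})^2$. Number the pairs $(\sigma,\omega)$ with $\omega\in\{0,\dots,5\}$ by $\iota=\iota(\sigma,\omega)\in\{1,\dots,J\}$, and set
\[
\Lambda=600M,\qquad o(\sigma,\omega)=\Lambda2^{\iota}+\omega,\qquad W=\Lambda2^{J+1},\qquad A=10W,\qquad S=100A .
\]
An integer is \emph{legible} if it has the form
\begin{equation}\label{eq:legible}
\Lambda(2^\iota-2^{\iota'})+nA+r,\qquad \iota\ne\iota'\text{ in }\{1,\dots,J\},\quad 0\le n\le40,\quad |r|<\Lambda/2 .
\end{equation}
This representation is unique, and we say that the integer \emph{names} $\iota$. Legible integers lie in $(-W,41A)$.

An upward edge is \emph{marked} if its increment is legible and even. A rightward edge is marked if its increment is legible and divisible by $3$. From a marked edge leaving $z'$, the receiving vertex reads the named pair $(\sigma,\omega)$. It also reads a \emph{frame} $(\ell,\theta)$. Here $\ell$ is the plane with the slope of $\sigma$ and $\ell(z')=h(z')-o(\sigma,\omega)$, and $\theta\in\Z/50\Z$ is the clock of $\sigma$ minus the time of $z'$.

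\smallskip\noindent\textbf{Solid move.}
Suppose that some edge entering $z$ is marked, and that all marked entering edges give the same frame $(\ell,\theta)$. Form a symbol $\sigma$ with the same slope, the next clock value, and the following content.
\begin{itemize}
\item If the incoming contents are states, the content is the pair (left state, right state). An unmarked edge contributes $\bot$, and the missing edge at a boundary contributes $\wall$.
\item If they are pairs, let $(y_-,y_0)$ be the left pair and let $y_+$ be the second entry of the right pair. An unmarked edge contributes $(\bot,\bot)$. The content is $F_0(y_-,y_0,y_+)$. The move is abandoned if $z$ is on the boundary, if $y_0=\wall$, or if this content is $\bot$.
\end{itemize}
Let $\omega$ be the least value for which $h(z)=\ell(z)+o(\sigma,\omega)$ makes the upward increment even and the rightward increment divisible by $3$. It exists because $6\mid\Lambda$. If all outgoing increments are then legible and name $\iota(\sigma,\omega)$, the vertex takes this height. It is called \emph{solid} with frame $(\ell,\theta)$.

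\smallskip\noindent\textbf{Fluid move.}
In all other cases $z$ is \emph{fluid}. Let $H$ and $G$ be the largest and smallest heights of its parents. If $H-G\le S$, set
\begin{equation}\label{eq:fluid}
h(z)=H-A-\omega,
\end{equation}
where $\omega\in\{0,\dots,5\}$ is the least value for which the divisibility condition fails on every outgoing edge. If $H-G>S$, set $h(z)=\lfloor(H+G)/2\rfloor$. In this second case both increments have absolute value at least $50A$, so they are not legible. Hence no edge leaving a fluid vertex is marked.

\smallskip
Both moves keep the increments in $[-S,S]$, and the resulting outputs depend only on the incoming arrows.

\begin{definition}
With probability $1-\varepsilon$, a vertex makes the move just described. With probability $\varepsilon$ it is a \emph{fault}, and chooses its output uniformly among the admissible ones. A fault is neither solid nor fluid. This defines $\mathrm R$, ${}_\ell\mathrm K$ and ${}_r\mathrm K$, and they satisfy \eqref{eq:pos}. The constant $\varepsilon>0$ is fixed in Section \ref{ss:proofstrip}.
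\end{definition}

Let $N=B_k$. The frames of level $0$ are the pairs $(\ell,\theta)$. The cells of $(\ell,\theta)$ are the squares of side $2$ centred at the vertices with $s+\theta$ odd. A cell that is not a wall has as its value the content of its centre, if that vertex is solid with this frame. Otherwise its value is $\bot$.

A marked edge that leaves a vertex other than a fault leaves a solid vertex, and it transmits that vertex's symbol and frame correctly. So when there is no fault nearby, the triple fed to $F_0$ is a weakening of the view. This is (H3).

Fix a slope $(\alpha,\beta)$, and take $(\ell_{\alpha,\beta},0)$ as the home frame. A \emph{home vertex} is a solid vertex with this frame. We fill the rows $s\le0$ with home vertices whose contents follow the ideal trajectory. To do so, give row $-n$ the prescribed symbols with arbitrary values of $\omega$, and choose $\omega$ in later rows by the divisibility conditions. Consecutive rows have different clocks, so all increments are legible and name the correct index. Then let $n\to\infty$ along a subsequence. This gives (H2), and it defines the initial configuration in Theorem \ref{thm:strip}.

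\subsection{Regrowth of the solid}\label{ss:regrow}
In this subsection we assume (H1) and prove (H4). Let $\cD$ be the set of vertices within distance $D_l$ of $\cN_l$ for some $l<k$. It contains all vertices within distance $D_0$ of a fault. By Proposition \ref{prop:confine}, it also contains every solid vertex that is not a home vertex. Indeed, such a vertex is the centre of a foreign cell, or it has a parent that is such a centre or a fault. So every vertex outside $\cD$ is either a home vertex or fluid.

A \emph{backward path} $z_0,z_1,\dots$ moves from each vertex to one of its parents. Put $\delta=10^{-4}$. Call $z$ \emph{calm} if, for every backward path from $z_0=z$ and every $n\ge0$, at most $\delta n$ of the vertices $z_0,\dots,z_n$ lie in $\cD$.

\begin{lemma}\label{lem:calm}
Every vertex outside $\cE_0$ is calm.
\end{lemma}

\begin{proof}
By (H1), $\cD$ is the union over $l<k$ of the $D_l$-neighbourhoods of $\cN_l\setminus\cN_{l+1}$. Two points of $\cN_l\setminus\cN_{l+1}$ are at distance at most $10\kappa T_l\le D_l$, or at distance more than $3\kappa B_{l+1}\ge E_l+2D_l$. So the visits of a backward path to the $l$-th neighbourhood come in groups of at most $4D_l$ visits, with gaps longer than $E_l$ between groups. If the path starts outside $\cE_0$, the first visit takes more than $E_l/2$ steps. The number of visits in $n$ steps is therefore at most $8D_ln/E_l=2^{-l-1}\delta n$. Now sum over $l$.
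\end{proof}

Put $g=(h-\ell_{\alpha,\beta})/A$. The plane changes by at most $M\le A/10$ along an edge, so the moves give four facts. By the \emph{higher parent} we mean a parent at which $h$ is largest.
\begin{enumerate}
\item[(G1)] At a home vertex, $0\le g\le0.1$.
\item[(G2)] Along any edge, $g$ changes by at most $101$.
\item[(G3)] If $z$ is fluid, then $g\ge g(z)+0.9$ at its higher parent. If \eqref{eq:fluid} was not used, then $g\ge g(z)+49$ there.
\item[(G4)] If $z$ is not a fault, then either $g\le g(z)+2$ at every parent, or $g\le g(z)-49$ at some parent.
\end{enumerate}

The next lemma says that the fluid next to the solid has exactly the form that \eqref{eq:legible} anticipates.

\begin{lemma}\label{lem:shadow}
Let $z$ be calm, and suppose that one of its parents is a home vertex. Then for each parent $z'$ of $z$ there is a home vertex $z''$, lying $n\le40$ steps along a backward path from $z'$, such that $h(z')=h(z'')-nA-r$ with $0\le r\le5n$.
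\end{lemma}

\begin{proof}
\emph{Step 1: an upper bound.} Let $w$ lie $n$ steps along a backward path from $z$. Continue from $w$ through higher parents until the first home vertex, which exists because the rows $s\le0$ consist of home vertices. Say this takes $n'$ steps. At most $\delta(n+n')$ of these steps start in $\cD$, and the others start at fluid vertices. By (G1)--(G3),
\begin{equation}\label{eq:upper}
g(w)\le0.1+102\delta(n+n')-0.9n'\le0.1+102\delta n .
\end{equation}

\emph{Step 2: a slow path at nearly full height.} Start a backward path $\gamma$ at a home parent $\gamma_0$ of $z$. From a home vertex outside $\cD$ we take \emph{lineage steps}, as follows. If its content is a state, we go back two steps, through a home vertex, to the live cell from which it descends. This cell is in the same column unless the state was just born. If its content is a pair, we go to a home parent. From any other vertex we go to the higher parent. Such a step is a \emph{$\cD$-step} if it starts in $\cD$, and a \emph{fluid step} otherwise.

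Among the first $n$ steps, let $n_\cD\le\delta n$ be $\cD$-steps and let $n_f$ be fluid steps. Each maximal run of steps other than lineage steps begins with a $\cD$-step from a home vertex. It ends at a home vertex or at $\gamma_n$. By (G1)--(G3) and \eqref{eq:upper}, for $n\ge1$,
\[
g(\gamma_n)\ge-101\delta n,\qquad 0.9\,n_f\le101.1\,n_\cD+102\delta(n+1).
\]
In particular $n_f\le340\delta n$. Births along a lineage are at least $2\tau_0$ steps apart, so a run of $L$ lineage steps changes $u$ by at most $4+L/10$. There are at most $n_\cD+1$ such runs. Hence
\begin{equation}\label{eq:slow}
|u(\gamma_n)-u(\gamma_0)|\le4+n/10+5n_\cD+n_f\le4+n/4 .
\end{equation}

\emph{Step 3: a lower bound.} The lemma is trivial for $z'=\gamma_0$, so let $z'$ be the other parent. The argument is symmetric, so assume $u(z')=u(\gamma_0)+2$. Build a backward path $\zeta$ from $z'$. Go to the left parent if the current vertex is in $\cD$ or satisfies the first alternative of (G4). Otherwise make a \emph{forced} step, to a parent where $g$ is lower by at least $49$. Stop at the first $n$ for which $\zeta_n=\gamma_n$ or $\zeta_n$ lies in $\{s\le0\}$. Before that, $\zeta$ is strictly to the right of $\gamma$, so left parents exist.

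Let $n_*$ be the number of forced steps. By \eqref{eq:slow},
\[
u(z')-n+2n_*\ge u(\zeta_n)\ge u(\gamma_n)\ge u(z')-6-n/4,
\]
so $n\le8+3n_*$. In either stopping case $g(\zeta_n)\ge-101\delta n$. By (G2) and (G4), we also have $g(\zeta_n)\le g(z')+2n+101\delta n-49n_*$. Therefore
\[
g(z')\ge49n_*-3n\ge-24 .
\]

\emph{Step 4: conclusion.} Follow higher parents from $z'$ until the first home vertex $z''$. For the first $40$ steps this path avoids $\cD$, because $z$ is calm, and it has $g<1$ by \eqref{eq:upper}. It starts with $g\ge-24$ and gains at least $0.9$ at each step. So it reaches $z''$ within $28$ steps. By (G3), each fluid vertex on it used \eqref{eq:fluid}. Adding up these relations proves the lemma.
\end{proof}

\begin{proposition}\label{prop:H4}
If (H1) holds, then (H4) holds.
\end{proposition}

\begin{proof}
Suppose a calm vertex $z$ has a home parent and forms a symbol $\sigma$ for a solid move. We check that the move is carried out. For a parent $z'$, take $z''$, $n$ and $r$ from Lemma \ref{lem:shadow}. Let $z''$ carry $(\sigma'',\omega'')$, with index $\iota''$. The proposed increment is
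\[
h(z)-h(z')=\Lambda(2^\iota-2^{\iota''})+nA+\bigl[\omega-\omega''+r+\ell_{\alpha,\beta}(z)-\ell_{\alpha,\beta}(z'')\bigr].
\]
The bracket has absolute value at most $205+41M<\Lambda/2$. The clocks of $\sigma$ and $\sigma''$ differ by $n+1\in[1,41]$, so $\iota\ne\iota''$. Thus the increment is legible and names $\iota$.

Now let $C$ be a home cell of level $0$ with $\cU(C)\cap\cE_0=\emptyset$. By Lemma \ref{lem:calm}, its centre and the two parents of its centre are calm. Their incoming edges are marked exactly when they come from home vertices. So each of the two parents is a home vertex carrying the correct pair if one of the cells below it is live, and is fluid otherwise. The centre therefore reads the view of $C$. The only exception is that a wall is read as $\bot$ when the middle entry is dead, and this does not change $F_0$. Hence $C$ is exact.
\end{proof}

\subsection{Metastability on a strip: Proof of Theorem \ref{thm:strip}}\label{ss:proofstrip}
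Run the model on the strip of width $N=B_k$ up to time $s_k=\lfloor\exp(2^k)\rfloor$, and without faults afterwards. Each vertex with $1\le s\le s_k$ lies in $\cN_0$ independently with probability $\varepsilon$.

\begin{lemma}\label{lem:prob}
There is an absolute constant $\Gamma$ such that $\PP(z\in\cN_j)\le(\Gamma\varepsilon)^{2^j}$ for all $z$ and $j$.
\end{lemma}

\begin{proof}
A $0$-tree is a single point, which is its root. A $(j+1)$-tree with root $z$ is the union of two $j$-trees with roots $z$ and $z'$, where $\|z-z'\|_j>10\kappa$ and $\|z-z'\|_{j+1}\le3\kappa$. By induction, a $j$-tree lies within $\|\cdot\|_j$-distance $4\kappa$ of its root. So the two subtrees are disjoint, and a $j$-tree has $2^j$ points. If $z\in\cN_j$, then some $j$-tree with root $z$ consists of faults. The number $t_j$ of $j$-trees with a given root satisfies $t_{j+1}\le(7\kappa T_{j+1})^2t_j^2$. Hence $t_j\le\Gamma^{2^j}$ with $\Gamma=\prod_{l\ge1}(7\kappa T_l)^{2^{1-l}}$, which is finite by \eqref{eq:scales}.
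\end{proof}

By \eqref{eq:scales}, we can fix $\varepsilon>0$ so small that
\[
(7\kappa T_{l+1})^2(\Gamma\varepsilon)^{2^l}\le\exp(-2^{l+1})\qquad\text{for all }l\ge0 .
\]
Then (H1) fails with probability at most $(N+1)s_k(\Gamma\varepsilon)^{2^k}\le\exp(-2^k)$.

Fix a vertex $z$ with $0\le s\le s_k$, and fix $j\le k$. The probability that $\dist(z,\cN_l)\le3\kappa T_{l+1}$ for some $l\ge j$ is at most $\sum_{l\ge j}\exp(-2^{l+1})\le\exp(-2^j)$. Outside these two events, Propositions \ref{prop:H4} and \ref{prop:survive} show that $z$ lies in a live home cell of level $j$. By the definition of decoding, this cell contains a live home cell of each lower level, and hence a home vertex. That vertex is joined to $z$ by at most $2T_j$ edges. So (G1) and (G2) give
\begin{equation}\label{eq:tail}
\PP\bigl(|h(z)-\ell_{\alpha,\beta}(z)|>2IT_j\bigr)\le2\exp(-2^j),\qquad 0\le j\le k .
\end{equation}

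Given a large $r\le N$, take the largest $j$ with $2IT_j\le r$. Then $j<k$, and $\log_2r\le j^3/3+O(j^2)$. Since $3^{1/3}(\log2)^{2/3}>1$, this gives $\exp(2^j)\ge\Psi(r)$. Bounded values of $r$ are absorbed into $C_0$. In the same way, $s_k\ge\Psi(N)$ for large $k$. This proves the theorem. \qed

\subsection{Stationary states in the plane: Proof of Theorem \ref{thm:plane}}\label{ss:proofplane}
Let $f=h-\ell_{\alpha,\beta}$. Choose a vertex $z_k$ uniformly from the part $0\le s\le s_k$ of the strip of width $B_k$, and consider the field $f(z_k+\cdot)$. By \eqref{eq:tail}, these fields are tight. Let $\mu$ be a subsequential limit, which is a law on integer fields on $\Z^2$.

Both sides of the averaging region tend to infinity, so $\mu$ is translation invariant. It satisfies \eqref{eq:tail} for every $j$, so $f(0)$ has all moments by \eqref{eq:scales}. Moreover, given $f$ at all other vertices of the same or earlier rows, $f(z)$ has the law prescribed by $\mathrm R$. Indeed, this property is a countable family of linear identities between probabilities of cylinder events, and these identities pass to the limit.

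An invariant event can be approximated by cylinder events, and these can be translated into the past. So up to a null set, it depends only on the rows before any given one. Conditioning on it therefore preserves the identities above. It follows that almost every ergodic component of $\mu$ satisfies them, and also gives $f(0)$ finite moments of all orders. Fix one such component.

The arrow configuration determined by $h=f+\ell_{\alpha,\beta}$ is a factor of this component, so it is an ergodic stationary state. Since $f$ is stationary and integrable, \eqref{eq:height} gives $(\rho_\uparrow,\rho_\to)=(S+\alpha,S+\beta)$. Finally,
\[
\mathbb E\,\bigl|h(z)-h(z')-\ell_{\alpha,\beta}(z-z')\bigr|^p=\mathbb E\,|f(z)-f(z')|^p\le2^p\,\mathbb E\,|f(0)|^p<\infty
\]
for all $z$ and $z'$. \qed

\end{document}
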